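# INTEGRAL MOMENTS OF $GL_2$ $L$-FUNCTIONS BY THE RESOLVENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Diaconu and Garrett on second integral moments of $GL_2$ automorphic $L$-functions over a number field. Their Poincaré series is a sum over pairs of cusps. Subtracting one Eisenstein series for each member of the pair leaves a square-integrable function, already at the central value of the first parameter. The resolvent of the Laplacian then gives the continuation in the second parameter. No spectral coefficient is computed or estimated.

1. Introduction
2. Poincaré series
3. Unwinding to Euler product
4. Continuation of Poincaré series
5. Asymptotic formula

## §1. Introduction

Mean values on the critical line have been studied since Hardy–Littlewood [HL] and Ingham [I] evaluated the second and fourth moments of the Riemann zeta-function. The cuspidal counterpart of Ingham's theorem is due to Good [G1], who later [G2] approached it by integrating $|f|^2$ against a Poincaré series. Sarnak [S], working over $\mathbb Q(i)$, brought in an average over Grössencharakteren. Diaconu and Goldfeld [DG1], [DG2] developed Good's method over $\mathbb Q$ and $\mathbb Q(i)$. For a cuspform $f$ on $GL_2$ over any number field, with $r$ archimedean places, Diaconu and Garrett [DGa, (5.7)] obtained
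$$\sum_\chi\int_{-\infty}^\infty |L(\tfrac12+it,f\otimes\chi)|^2\,M_{\chi,T}(t)\,dt\ \sim\ A\,T(\log T)^r \tag{1.1}$$
with $A>0$ and explicit weights $M_{\chi,T}$.

This rests on two theorems about a Poincaré series $\text{Pé}(v,w)$. The first [DGa, Theorem 3.12] identifies its integral against $|f|^2$ with a moment. The second [DGa, Theorem 4.17] carries the difficulty. It says that the series continues to a region containing $(v,w)=(0,1)$, and that $\text{Pé}(0,w)$ is holomorphic for $\Re w>11/18$ apart from a pole of order $r+1$ at $w=1$.

We prove these two theorems, formula (1.1) with a power saving, and the mean value bound [DGa, (5.14)]. They are Theorems 3.5, 4.2, 5.2 and Proposition 5.3 below. The factors at bad primes in the first theorem need a correction, explained after its proof.

The continuation in [DGa], and its extension in [DGG], goes through an explicit spectral expansion for large $\Re v$. In [DGa] this requires square integrability via norms on the adele group, the evaluation of all cuspidal and continuous coefficients, and their summation by Rankin–Selberg theory and Weyl's law. Two contour deformations then lead to $v=0$. Kelmer and Kontorovich [KK1] found a softer route to weighted second moments over $\mathbb Q$, through equidistribution of sheared geodesics. It gives a smaller saving, even when combined with spectral estimates [KK2].

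Our argument stays near $v=0$ throughout. Each term of $\text{Pé}$ is a product of powers of the heights at two cusps. On a Siegel set, the pairs containing $\infty$ give two lattice sums, and the other pairs contribute $O(1)$. It follows that
$$D(v,w)=\text{Pé}(v,w)-R(w)E(1+v)-R(w+2v)E(1-v) \tag{1.2}$$
is square-integrable for small $v$ and $\Re w\ge 5/2$. Here $E$ is the Eisenstein series and $R$ is a beta integral. A differential equation expresses $D(v,w)$ as a product of resolvents applied to $D(v,w+2)$, and this is the continuation. The pole of order $r+1$ is that of $R'(w)$, which appears in (1.2) as $v\to0$.

Continuing a Poincaré series by such a recurrence is Selberg's device [Se]. For a closed geodesic, the recurrence used here is familiar from hyperbolic Eisenstein series [KM], [R]. DeCelles [De] also views Poincaré series of this kind as solutions of differential equations, and then expands them spectrally. The use of Plancherel's theorem in Section 3 follows [S], [DGa], [KK1], and Eisenstein series account for the cuspidal end of a geodesic in [KK1] as well. What we add is the elementary estimate for (1.2), which lets Selberg's device replace the spectral expansion.

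Section 2 proves that estimate, Section 3 the moment identity, Section 4 the continuation, and Section 5 the asymptotics. We quote four standard facts, stated as (A)–(D): reduction theory, basic properties of Eisenstein series, Hecke theory, and the spectral gap. All four are also used in [DGa]. No result of [DGa], [DG1] or [DG2] is used. The exponent $11/18$ becomes $39/64$ only because a better spectral gap is now available.

## §2. Poincaré series

Let $k$ be a number field of degree $d$, with $r_1$ real and $r_2$ complex places. Put $r=r_1+r_2$, and $d_\nu=[k_\nu:\mathbb R]$ for $\nu\mid\infty$. Let $\mathbb J$ be the ideles and $\psi$ the standard character of $k\backslash\mathbb A$. The measure on $\mathbb A$ gives $k\backslash\mathbb A$ volume $1$. Its archimedean factors are Lebesgue measure, doubled at complex places. Compact groups of matrices have volume $1$.

In $G=GL_2$, let $P=MN$ be the upper triangular subgroup, $M$ the diagonal, $Z$ the center, and $K=\prod K_\nu$ the standard maximal compact subgroup of $G_{\mathbb A}$. Write
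$$a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad w_\circ=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The *height* is $h(z\,n(x)a(y)u)=|y|$, for $z\in Z_{\mathbb A}$ and $u\in K$.

Fix a non-zero integral ideal $\mathfrak n$. Let $K'\subset K$ consist of the elements whose lower left entry is divisible by $\mathfrak n$ at the finite places, and put $X=Z_{\mathbb A}G_k\backslash G_{\mathbb A}/K'$. The series of [DGa] is the case $\mathfrak n=(1)$.

Let $\Phi=\prod_{\nu\mid\infty}\Phi_\nu$ be a product of radial functions on $k_\infty$. For $v\in\mathbb C$, set
$$\varphi(z\,a(y)n(x)u)=|y|^v\,\Phi(x)\qquad(z\in Z_{\mathbb A},\ y\in\mathbb J,\ x\in k_\infty,\ u\in K'), \tag{2.1}$$
and let $\varphi$ vanish off $M_{\mathbb A}G_\infty K'$. The **Poincaré series** is
$$\text{Pé}(g)=\sum_{\gamma\in M_k\backslash G_k}\varphi(\gamma g). \tag{2.2}$$
Except in Section 3, we always take $\Phi=\Phi_w$ and write $\text{Pé}(v,w)$, where
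$$\Phi_w(x)=\prod_{\nu\mid\infty}(1+x_\nu\bar x_\nu)^{-d_\nu w/2}.$$
For $\Re w>1$, its integral is
$$R(w)=\int_{k_\infty}\Phi_w=\left(\frac{\sqrt\pi\,\Gamma(\frac{w-1}2)}{\Gamma(\frac w2)}\right)^{r_1}\left(\frac{2\pi}{w-1}\right)^{r_2}. \tag{2.3}$$
The only pole of $R$ in $\Re w>0$ is at $w=1$, with leading term $2^r\pi^{r_2}(w-1)^{-r}$.

Let $e$ be the characteristic function of $M_{\mathbb A}G_\infty K'$. For $g$ as in (2.1), we have $h(g)=|y|$ and $h(w_\circ g)=|y|^{-1}\Phi_2(x)$. Hence
$$\varphi(g)=h(g)^{v+w/2}\,h(w_\circ g)^{w/2}\,e(g). \tag{2.4}$$
Put $\varphi^\vee(g)=\varphi(w_\circ g)$ and $e^\vee(g)=e(w_\circ g)$. For $u\in K$, the functions $e(n(x)u)$ and $e^\vee(n(x)u)$ of $x\in\mathbb A$ vanish unless $x_{\rm fin}$ is integral, and depend only on $x_{\rm fin}$ modulo $\mathfrak n$. Thus, for $x\in\mathbb A$ and $u\in K$,
$$\begin{aligned}\varphi(a(y)n(x)u)&=|y|^{v}\,\Phi_w(x_\infty)\,e(n(x)u),\\ \varphi^\vee(a(y)n(x)u)&=|y|^{-v}\,\Phi_{w+2v}(x_\infty)\,e^\vee(n(x)u).\end{aligned} \tag{2.5}$$
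So $w_\circ$ acts on the parameters by $(v,w)\mapsto(-v,w+2v)$. Integrating (2.5) gives
$$\int_{N_{\mathbb A}}\varphi(ng)\,dn=R(w)\,h(g)^{1+v}b(g),\qquad \int_{N_{\mathbb A}}\varphi^\vee(ng)\,dn=R(w+2v)\,h(g)^{1-v}b^\vee(g).$$
Here $b$ is the function on $P_{\mathbb A}\backslash G_{\mathbb A}/K'$ with $b(u)=\int_{\mathbb A_{\rm fin}}e(n(x)u)\,dx$ for $u\in K$, and $b^\vee$ is made from $e^\vee$ in the same way. For integral $x$, both $n(x)$ and $w_\circ n(x)$ lie in $K$. Invariance of Haar measure therefore gives $\int_Kb=\int_Kb^\vee>0$. When $\mathfrak n=(1)$, the functions $b$ and $b^\vee$ are the same constant.

We use two standard facts; see [GJ], [MW].

**(A)** *Reduction theory.* The space $X$ is the image of a Siegel set $\mathfrak S$. This consists of elements $n(x)a(ty_0)u$ with $x\in\mathbb A$ and $y_0\in\mathbb J$ in fixed compact sets, $u\in K$, and $t\ge1$ a real number embedded diagonally in $k_\infty$. On $\mathfrak S$ we have $h\asymp t^d$, and $h^\sigma$ is integrable for $\sigma<1$. A cuspform with unitary central character is $O_B(\min(1,h^{-B}))$ on $G_{\mathbb A}$, for every $B>0$.

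**(B)** *Eisenstein series.* For any function $b$ on $P_{\mathbb A}\backslash G_{\mathbb A}/K'$, the series
$$E_b(z)(g)=\sum_{\gamma\in P_k\backslash G_k}h(\gamma g)^z\,b(\gamma g)$$
converges absolutely and locally uniformly for $\Re z>1$. It continues holomorphically to $\Re z>1/2$, except for at most a simple pole at $z=1$. The residue is constant in $g$, and is a fixed positive multiple of $\int_Kb$. On $\mathfrak S$ we have $E_b(z)=h^zb+O(h^{1-\Re z})$, locally uniformly in $z\ne1$.

For our two functions $b$ and $b^\vee$, the residues have a common value $\rho>0$. Put $E^*_b(z)=E_b(z)-\rho/(z-1)$, and define
$$\begin{aligned}\mathcal E(v,w)&=R(w)E_b(1+v)+R(w+2v)E_{b^\vee}(1-v)\\ &=\rho\,\frac{R(w)-R(w+2v)}{v}+R(w)E_b^*(1+v)+R(w+2v)E^*_{b^\vee}(1-v).\end{aligned} \tag{2.6}$$
The second line shows that the poles along $v=0$ cancel. Let $D(v,w)=\text{Pé}(v,w)-\mathcal E(v,w)$.

**Proposition 2.7.** *The series $\text{Pé}(v,w)$ converges absolutely and locally uniformly when $\Re w>2$ and $\Re(w+2v)>2$. For $|v|\le1/5$ and $5/2\le\Re w\le B$,*
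$$D(v,w)\ll_B|w|^{2d}\,h^{1/5}\qquad\text{on }\mathfrak S.$$
*In particular, $D$ is a holomorphic $L^2(X)$-valued function on $|v|<1/5$, $\Re w>5/2$.*

**Proof:** Since $P\cap w_\circ Pw_\circ=M$, the coset $M_k\gamma$ is determined by the pair of cusps $(P_k\gamma,\,P_kw_\circ\gamma)$. The first cusp is $P_k$ exactly for the cosets $M_kn(\xi)$ with $\xi\in k$. The second is $P_k$ exactly for the cosets $M_kw_\circ n(\xi)$. Therefore
$$\text{Pé}(g)=\sum_{\xi\in k}\varphi(n(\xi)g)+\sum_{\xi\in k}\varphi^\vee(n(\xi)g)+(\text{other terms}). \tag{2.8}$$
Put $\alpha=\Re(v+w/2)>1$ and $\beta=\Re w/2>1$. By (2.4), the absolute values of the other terms sum to at most
$$\big(E_1(\alpha)-h^\alpha\big)\big(E_1(\beta)-h^\beta\big),$$
which is bounded on $\mathfrak S$ by (B).

By (2.5), the first two sums in (2.8) are dominated by lattice sums of $\Phi_{2\beta}$ and $\Phi_{2\alpha}$. These converge locally uniformly, since each of the two functions is integrable and changes by a bounded factor under bounded translations. This proves the convergence.

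Now take $v,w$ in the stated range, and $g=n(x)a(y)u\in\mathfrak S$ with $y=ty_0$. Put $F(x')=\Phi_w(x'_\infty)\,e(n(x')u)$ for $x'\in\mathbb A$. The derivatives of $\Phi_w$ of order $j$ are $O_j(|w|^j\Phi_{\Re w})$, so Poisson summation applies:
$$\sum_{\xi\in k}\varphi(n(\xi)g)=|y|^v\sum_{\xi\in k}F\Big(\frac{\xi+x}y\Big)=|y|^{1+v}\sum_{\xi\in k}\widehat F(\xi y)\,\psi(\xi x).$$
The term $\xi=0$ is $R(w)h^{1+v}b$. The finite part of $\widehat F$ confines $\xi$ to a fixed lattice in $k_\infty$. For $\xi\ne0$, integration by parts gives $\widehat F(\xi y)\ll|w|^{2d}(t\|\xi\|)^{-2d}$, with $\|\cdot\|$ the Euclidean norm. These terms therefore contribute $O(|w|^{2d}h^{\Re v-1})=O(|w|^{2d})$.

The same argument applies to $\varphi^\vee$. Hence, on $\mathfrak S$,
$$\text{Pé}(v,w)=R(w)\,h^{1+v}b+R(w+2v)\,h^{1-v}b^\vee+O(|w|^{2d}).$$
Both values of $R$ are bounded, by the integral in (2.3). So (B) gives the asserted bound for $D$ on the circle $|v|=1/5$. For fixed $g$ and $w$, the function $D$ is holomorphic in $v$, and the maximum principle extends the bound to the disc. Finally, $h^{1/5}$ is square-integrable on $\mathfrak S$. ∎

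## §3. Unwinding to Euler product

Let $f_1,f_2$ be cuspforms generating irreducible representations with the same unitary central character. Assume that their Whittaker functions factor, $W_i=\bigotimes W_{i,\nu}$. We impose no condition on their $K$-types.

Write $C=\mathbb J/k^\times=C_0\times\mathbb R^+$. Give it the product of the probability measure on the compact group $C_0$ and the measure $d|y|/|y|$. The dual measure is
$$\int_{\widehat C}F(\chi)\,d\chi=\sum_{\chi\in\widehat C_0}\frac1{2\pi}\int_{-\infty}^\infty F(\chi|\cdot|^{it})\,dt.$$
Unwinding (2.2), and scaling $dg$ so that no constant appears, we have
$$I=\int_{Z_{\mathbb A}G_k\backslash G_{\mathbb A}}\text{Pé}\cdot f_1\bar f_2\,dg=\int_{k_\infty}\!\int_{K'}\Phi(x)\int_C|y|^v\,(f_1\bar f_2)(a(y)n(x)u)\,d^\times y\,du\,dx. \tag{3.1}$$
To check convergence, apply (A) at both $g$ and $w_\circ g$:
$$|f_i(a(y)n(x)u)|^2\ll_B\min\big(1,\ |y|^{-B},\ |y|^B\Phi_2(x)^{-B}\big). \tag{3.2}$$
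For large $B$, the integral of the right side against $|y|^{\Re v}d^\times y$ is $O(1)$ if $\Re v>0$, and is $O(1+|\log\Phi_2(x)|)$ if $v=0$. So the unwound integral converges absolutely in each of two cases:

* (i) $\Re v>0$ and $\Phi$ is integrable;
* (ii) $v=0$ and $\Phi=\Phi_w$ with $\Re w>1$.

In these cases we take the unwound integral as the definition of $I$. Case (i) contains all the admissible data of [DGa]. In case (ii), $I$ is holomorphic in $w$.

**(C)** *Hecke theory* [JL], [Ca]. Let $L(s,f\otimes\chi)$ be the product of the Euler factors at finite places. For $f$ as above and a quasi-character $\chi$ of $C$ with non-negative real part,
$$\int_Cf(a(y)g)\chi(y)\,d^\times y=L(\tfrac12,f\otimes\chi)\prod_\nu z_\nu(f,\chi,g_\nu). \tag{3.3}$$
For $\nu\mid\infty$, the factor $z_\nu$ is the absolutely convergent integral $\int_{k_\nu^\times}W_\nu(a(y)g_\nu)\chi_\nu(y)\,d^\times y$. For finite $\nu$, it is this integral divided by $L_\nu(\frac12,f\otimes\chi)$. The local units have volume $1$ at finite places, and the archimedean measures are scaled to give the chosen measure on $C$.

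Let $\mathfrak d_\nu$ generate the local different, and suppose $W_\nu$ is the newvector with $W_\nu(a(\mathfrak d_\nu^{-1}))=1$. Then $z_\nu(f,\chi,1)$ equals $\chi_\nu(\mathfrak d_\nu)^{-1}$ for unramified $\chi_\nu$, and vanishes otherwise. If the conductor divides $\mathfrak n$, the group $K'_\nu$ acts on $W_\nu$ by a unitary character determined by the central character.

For $\chi\in\widehat C$, define the local kernels
$$\begin{aligned}p_\nu(g)&=z_\nu(f_1,\chi|\cdot|^{v/2},g)\ \overline{z_\nu(f_2,\chi|\cdot|^{\bar v/2},g)},\\ \mathcal K_\nu(\chi)&=\int_{k_\nu}\int_{K_\nu}\Phi_\nu(x)\,p_\nu(n(x)u)\,du\,dx\qquad(\nu\mid\infty),\\ \mathcal K_\nu(\chi)&=\int_{K'_\nu}p_\nu(u)\,du\qquad(\nu<\infty),\end{aligned} \tag{3.4}$$
and put $\mathcal K=\prod_\nu\mathcal K_\nu$. At archimedean places, after $\chi\mapsto\chi^{-1}$, this is the kernel [DGa, (3.9)] on the line $\Re s=(1+\Re v)/2$. We have written out the average over $K_\nu$. It can be omitted for spherical vectors, and for vectors of pure weight at real places.

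**Theorem 3.5.** *In cases (i) and (ii), with absolute convergence,*
$$I=\int_{\widehat C}L\big(\tfrac{1+v}2,f_1\otimes\chi\big)\,L\big(\tfrac{1+v}2,\bar f_2\otimes\bar\chi\big)\,\mathcal K(\chi)\,d\chi.$$
*Only characters whose conductor divides a fixed ideal, depending on $f_1,f_2$, contribute. Suppose that at a finite place $\nu$ both $W_{i,\nu}$ are normalized newvectors of conductor dividing $\mathfrak n$. Then $\mathcal K_\nu(\chi)=|\mathfrak d_\nu|_\nu^{-v}$ for unramified $\chi_\nu$, and $\mathcal K_\nu(\chi)=0$ otherwise.*

**Proof:** Fix $g=n(x)u$. The innermost integral in (3.1) is the inner product in $L^2(C)$ of $|y|^{v/2}f_1(a(y)g)$ and $|y|^{\bar v/2}f_2(a(y)g)$. Apply Plancherel's theorem, and evaluate the two Fourier transforms by (3.3). By Cauchy–Schwarz and (3.2), the resulting integral over $(x,u,\chi)$ converges absolutely. Integrating first over $x$ and $u$ gives the formula.

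The form $f_2$ is fixed by a principal congruence subgroup, of level $\mathfrak q$ say. This subgroup is normal in $K$. So $f_2(a(y)g)$ is unchanged when $y$ is multiplied by a finite unit congruent to $1$ modulo $\mathfrak q$, and only conductors dividing $\mathfrak q$ occur. The last assertion follows from (C). ∎

**Remark.** In [DGa], where $\mathfrak n=(1)$, the factors at bad primes are said to be exponential functions and are suppressed. In general they are not exponentials. Take both $W_{i,\nu}$ to be the Steinberg newvector $W$, at a place with trivial different, uniformizer $\varpi$ and residue field of order $q$. Then $W(a(y))=|y|$ for integral $y$ and is $0$ otherwise, and $W(a(y)w_\circ)=\pm W(a(\varpi y))$. For $v=0$ and unramified $\chi_\nu$, summing over the coset representatives $1$ and $n(j)w_\circ$, with $j$ modulo $\varpi$, gives
$$\mathcal K_\nu(\chi)=\frac1{q+1}\Big(2+\frac{|\chi_\nu(\varpi)-1|^2}{q-1}\Big).$$
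Our results cover $\mathfrak n=(1)$ with these factors retained. They also give purely archimedean weights, as intended in (1.1), for a newform of any level: take $\mathfrak n$ to be its conductor.

## §4. Continuation of Poincaré series

For $\nu\mid\infty$, the space $G_\nu/Z_\nu K_\nu$ is hyperbolic space of dimension $d_\nu+1$. Its points are $n(x)a(y)$ with $x\in k_\nu$ and $y>0$. Normalize the Laplacian by
$$d_\nu^2\,\Delta_\nu=y^2(\nabla_x^2+\partial_y^2)-(d_\nu-1)\,y\,\partial_y,$$
so that $\Delta_\nu$ acts on $h^z$, and on $E_b(z)$, by $z(z-1)$. Put $s=v+w$ and
$$\mathcal L(s)=\prod_{\nu\mid\infty}\ \prod_{0\le j<d_\nu}\big((s+j)(s+j-1)-\Delta_\nu\big),\qquad c(v,w)=\prod_{\nu\mid\infty}\ \prod_{0\le j<d_\nu}(w+j)(w+2v+j).$$

**Proposition 4.1.** *For $|v|<1/5$ and $\Re w>5/2$, as distributions,*
$$\mathcal L(s)\,D(v,w)=c(v,w)\,D(v,w+2).$$

**Proof:** By (2.4), the factor of $\varphi$ at $\nu\mid\infty$ is $\varphi_\nu(v,w)=y^\alpha\tilde y^\beta$, where
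$$\tilde y=\frac y{x\bar x+y^2},\qquad\alpha=d_\nu\Big(v+\frac w2\Big),\qquad\beta=\frac{d_\nu w}2.$$
The function $\tilde y$ is the pullback of $y$ by the isometry $w_\circ$, so its powers have the same eigenvalues as those of $y$. In the hyperbolic metric,
$$\langle\nabla\log y,\nabla\log\tilde y\rangle=y\,\partial_y\log\tilde y=1-2y\tilde y.$$
The product rule now gives
$$d_\nu^2\,\Delta_\nu(y^\alpha\tilde y^\beta)=\big((\alpha+\beta)(\alpha+\beta-d_\nu)-4\alpha\beta\,y\tilde y\big)\,y^\alpha\tilde y^\beta.$$
That is,
$$\big(s(s-1)-\Delta_\nu\big)\,\varphi_\nu(v,w)=w(w+2v)\,\varphi_\nu(v,w+2/d_\nu).$$
Use this once at each real place and twice at each complex place. The result is the stated recurrence for $\varphi$. It passes to $\text{Pé}$ by locally uniform convergence.

For the Eisenstein terms, $\mathcal L(s)$ acts on $E_b(1+v)$ by the scalar $\prod_{\nu,j}(w+j-1)(w+2v+j)$. By (2.3),
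$$\frac{R(w+2)}{R(w)}=\prod_{\nu,j}\frac{w+j-1}{w+j}.$$
So $R(w)E_b(1+v)$ satisfies the recurrence. So does the other term of $\mathcal E$, because $(v,w)\mapsto(-v,w+2v)$ fixes both $s$ and $c$. The case $v=0$ follows by continuity. ∎

The last standard fact is the following, with $\theta=7/64$.

**(D)** *Spectral gap.* The operators $\Delta_\nu$, defined on smooth vectors, have self-adjoint closures on $L^2(X)$ with commuting resolvents. Their spectra lie in $\{0\}\cup(-\infty,\theta^2-\frac14]$.

Indeed, the non-cuspidal spectrum consists of one-dimensional and tempered representations [GJ], and the bound for cuspforms is due to Blomer and Brumley [BB]. The earlier value $\theta=1/9$ of Kim and Shahidi, used in [DGa], gives $\frac12+\theta=\frac{11}{18}$.

Write $I(v,w)$ for (3.1) with $\Phi=\Phi_w$, and let
$$\Omega=\{(v,w):\ |v|<\tfrac15,\ \ \Re w>\tfrac12,\ \ \Re(v+w)>\tfrac12+\theta\}.$$

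**Theorem 4.2.** *For each $g$, the Poincaré series $\text{Pé}(v,w)(g)$ continues meromorphically to $\Omega$. At $v=0$, its only singularity in $\Re w>\frac12+\theta$ is a pole of order $r+1$ at $w=1$, with leading term*
$$\frac{2^{r+1}\pi^{r_2}\,r\rho}{(w-1)^{r+1}}. \tag{4.3}$$
*The integral $I(v,w)$ continues likewise, with (4.3) multiplied by $\langle f_1,f_2\rangle$. Moreover, $I(0,w)$ has polynomial growth in $\frac12+\theta<\Re w\le B$, $|\Im w|\ge1$.*

**Proof:** Let $\Re s>\frac12+\theta$. By (D), the number $s(s-1)$ lies in the spectrum of $\Delta_\nu$ only when $s=1$. There the resolvent has a simple pole, since $0$ is an isolated point of the spectrum of a self-adjoint operator. Also
$$\big\|(s(s-1)-\Delta_\nu)^{-1}\big\|\le\frac1{(2\Re s-1)\,|\Im s|}. \tag{4.4}$$
Let $\mathcal L(s)^{-1}$ denote the product of the $d$ resolvents. Only the $r$ factors with $j=0$ have a pole. Hence $(s-1)^r\mathcal L(s)^{-1}$ is a holomorphic family of bounded operators.

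For $|v|<1/5$ and $\Re w>5/2$, Propositions 2.7 and 4.1 give
$$D(v,w)=c(v,w)\,\mathcal L(s)^{-1}D(v,w+2). \tag{4.5}$$
To pass from distributions to operators here, convolve the recurrence on the right with a smooth, compactly supported, bi-$K_\infty$-invariant approximate identity. This commutes with each $\Delta_\nu$ and produces smooth vectors. Apply $\mathcal L(s)^{-1}$, and take the limit in $L^2$.

By Proposition 2.7, the right side of (4.5) is defined throughout $\Omega$. Thus $(s-1)^rD(v,w)$ extends to a holomorphic $L^2(X)$-valued function on $\Omega$.

For pointwise values, let $\Delta=\sum_\nu\Delta_\nu$. The product $\mathcal L(s)^{-1}$ contains a resolvent of every $\Delta_\nu$. So $\Delta\mathcal L(s)^{-1}$ is again a family of bounded operators, holomorphic except for a pole of order at most $r$ at $s=1$. Iterating (4.5) $m$ times shows that $(s-1)^r\Delta^mD(v,w)$ is holomorphic with values in $L^2(X)$, for every $m$. Since $\Delta$ is elliptic, local elliptic regularity and Sobolev's lemma show that $(s-1)^rD(v,w)(g)$ is holomorphic on $\Omega$ for each $g$.

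The function $\mathcal E$ is meromorphic on $\Omega$ by (2.6). This continues $\text{Pé}=\mathcal E+D$, and at $v=0$ we obtain
$$\text{Pé}(0,w)=-2\rho\,R'(w)+R(w)\big(E_b^*(1)+E_{b^\vee}^*(1)\big)+D(0,w). \tag{4.6}$$
All three terms are holomorphic for $\Re w>\frac12+\theta$, $w\ne1$. At $w=1$ the last two have poles of order at most $r$, and the first has leading term (4.3).

Finally, pair $\mathcal E+D$ with the rapidly decreasing function $f_1\bar f_2$. This is legitimate because $D$ takes values in $L^2(X)$ and the Eisenstein series have locally uniform moderate growth. In the stated strip, $R$ and $R'$ grow at most polynomially, by Stirling's formula. By (4.4), (4.5) and Proposition 2.7, we have $\|D(0,w)\|_2\ll|w|^{4d}$ there. ∎

## §5. Asymptotic formula

Take $f_1=f_2=f\ne0$, $v=0$ and $\Phi=\Phi_w$, and write $\mathcal K(\chi,w)$ for the kernel. Each $p_\nu$ in (3.4) is now non-negative, so $|\mathcal K(\chi,w)|\le\mathcal K(\chi,\Re w)$. Theorem 3.5 reads
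$$I(0,w)=\int_{\widehat C}|L(\tfrac12,f\otimes\chi)|^2\,\mathcal K(\chi,w)\,d\chi\qquad(\Re w>1). \tag{5.1}$$
If $f$ is a normalized newvector at every finite place and $\mathfrak n$ is its conductor, then only characters unramified at all finite places occur, and $\mathcal K$ is the product of the archimedean kernels.

Fix $\frac12+\theta<\sigma<1<B$. Let $\Psi$ be holomorphic on the closed strip $\sigma\le\Re w\le B$, with $\Psi(1)=1$, and decaying there like a sufficiently large power of $1/|w|$. As in [DGa, (5.8)], define for $\chi\in\widehat C_0$
$$M_{\chi,T}(t)=\frac1{2\pi i}\int_{\Re w=B}\mathcal K(\chi|\cdot|^{it},w)\,\Psi(w)\,T^w\,dw.$$

**Theorem 5.2.** *For $T\ge1$,*
$$\frac1{2\pi}\sum_{\chi\in\widehat C_0}\int_{-\infty}^\infty|L(\tfrac12+it,f\otimes\chi)|^2\,M_{\chi,T}(t)\,dt=T\,Q(\log T)+O(T^\sigma),$$
*where $Q$ is a polynomial of degree $r=r_1+r_2$ with leading coefficient*
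$$\frac{2^{r+1}\pi^{r_2}}{(r-1)!}\,\rho\,\|f\|^2>0.$$

**Proof:** By (5.1), the bound $|\mathcal K(\chi,w)|\le\mathcal K(\chi,B)$ on $\Re w=B$, and Fubini's theorem, the left side equals
$$\frac1{2\pi i}\int_{\Re w=B}I(0,w)\,\Psi(w)\,T^w\,dw.$$
Theorem 4.2 lets us move the line to $\Re w=\sigma$, where the integral is $O(T^\sigma)$. The only pole crossed is $w=1$. Its residue is $T\,Q(\log T)$, and (4.3) gives the degree and leading coefficient. ∎

It remains to bound the moment with a sharp cutoff. In [DGa] this is done with asymptotic formulae for the archimedean kernels and Landau's lemma. Here (5.1) is already known for all $w>1$, and a lower bound for the kernel suffices.

For $\chi\in\widehat C$ and $\nu\mid\infty$, write $\chi_\nu(y)=|y|_\nu^{it_\nu}(y/\sqrt{y\bar y})^{\ell_\nu}$, with $\ell_\nu\in\{0,1\}$ at real places and $\ell_\nu\in\mathbb Z$ at complex places. Put
$$\kappa(\chi)=\prod_{\nu\mid\infty}(1+|t_\nu|+|\ell_\nu|)^{d_\nu}.$$
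This agrees with [DGa, (5.9)] up to bounded factors. Let $\widehat C(\mathfrak q)$ be the group of characters whose conductor divides a fixed ideal $\mathfrak q$.

**Proposition 5.3.** *For every real $w>1$,*
$$\int_{\widehat C(\mathfrak q)}|L(\tfrac12,f\otimes\chi)|^2\,\kappa(\chi)^{-w}\,d\chi<\infty.$$
*Consequently, for every $\varepsilon>0$,*
$$\int_{\chi\in\widehat C(\mathfrak q),\ \kappa(\chi)\le T}|L(\tfrac12,f\otimes\chi)|^2\,d\chi\ \ll_{f,\mathfrak q,\varepsilon}\ T^{1+\varepsilon}.$$

**Proof:** The group $\widehat C(\mathfrak q)$ is a finite union of cosets of $\widehat C(1)$, and twisting by a fixed character changes $\kappa$ by a bounded factor. Replacing $f$ by finitely many twists, we may assume $\mathfrak q=(1)$. The $L$-function depends only on the representation, so we may take $f$ to be a normalized newvector at all finite places and $\mathfrak n$ to be its conductor. By (5.1), it then suffices to show, for $\nu\mid\infty$, that
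$$\mathcal K_\nu(\chi,w)\gg(1+|t_\nu|+|\ell_\nu|)^{-d_\nu w}. \tag{5.4}$$

Since $W_\nu\ne0$, there is $\eta\in C_c^\infty(k_\nu^\times)$ for which the continuous function
$$J(u)=\int_{k_\nu^\times}W_\nu(a(y)u)\,\eta(y)\,d^\times y$$
is not identically zero on $K_\nu$. By Fourier inversion, write $\eta(y)\chi_\nu^{-1}(y)=\int_{k_\nu}H_\chi(x)\psi_\nu(xy)\,dx$. Since $W_\nu(a(y)n(x)u)=\psi_\nu(xy)W_\nu(a(y)u)$, we get
$$J(u)=\int_{k_\nu}z_\nu(f,\chi,n(x)u)\,H_\chi(x)\,dx.$$
Put $m=d_\nu w/2$. By Cauchy–Schwarz,
$$0<\int_{K_\nu}|J(u)|^2\,du\ \le\ \mathcal K_\nu(\chi,w)\int_{k_\nu}|H_\chi(x)|^2\,(1+x\bar x)^m\,dx.$$
The integral of $|J|^2$ does not depend on $\chi$. The last integral is a squared Sobolev norm of $\eta\chi_\nu^{-1}$, and is $O\big((1+|t_\nu|+|\ell_\nu|)^{2m}\big)$. For integral $m$ this follows by differentiating, and for other $m$ by Hölder's inequality. This proves (5.4). For the second assertion, take $w=1+\varepsilon$. ∎

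**Concluding remarks.** The second Eisenstein series in (1.2) also occurs in [DGa], as the sum of two residues picked up from the continuous spectrum. In (2.8) it is simply the image of the first under $w_\circ$. The present argument does not recover the explicit expansion [DGa, (4.13)], which is the step it replaces. That expansion remains useful for studying individual poles in $\Re w\le\frac12+\theta$.

## References

[BB] V. Blomer, F. Brumley, *On the Ramanujan conjecture over number fields*, Ann. of Math. 174 (2011), 581–605.

[Ca] W. Casselman, *On some results of Atkin and Lehner*, Math. Ann. 201 (1973).

[De] A. DeCelles, *Designing Poincaré series for number theoretic applications*, arXiv:1401.1780.

[DGa] A. Diaconu, P. Garrett, *Integral moments of automorphic $L$-functions*, arXiv:math/0612428. Numbering and comments refer to the arXiv text.

[DGG] A. Diaconu, P. Garrett, D. Goldfeld, *Moments for $L$-functions for $GL_r\times GL_{r-1}$*, in Contributions in Analytic and Algebraic Number Theory, Springer, 2012.

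[DG1] A. Diaconu, D. Goldfeld, *Second moments of $GL_2$ automorphic $L$-functions*, Clay Math. Proc. 7 (2007).

[DG2] A. Diaconu, D. Goldfeld, *Second moments of quadratic Hecke $L$-series and multiple Dirichlet series I*, Proc. Sympos. Pure Math. 75 (2006).

[GJ] S. Gelbart, H. Jacquet, *Forms of $GL(2)$ from the analytic point of view*, Proc. Sympos. Pure Math. 33, part 1 (1979).

[G1] A. Good, *The square mean of Dirichlet series associated with cusp forms*, Mathematika 29 (1982).

[G2] A. Good, *The convolution method for Dirichlet series*, Contemp. Math. 53 (1986).

[HL] G. H. Hardy, J. E. Littlewood, *Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes*, Acta Math. 41 (1918).

[I] A. E. Ingham, *Mean-value theorems in the theory of the Riemann zeta-function*, Proc. London Math. Soc. 27 (1926).

[JL] H. Jacquet, R. P. Langlands, *Automorphic Forms on $GL(2)$*, Lecture Notes in Math. 114, Springer, 1970.

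[KK1] D. Kelmer, A. Kontorovich, *Effective equidistribution of shears and applications*, arXiv:1506.05534.

[KK2] D. Kelmer, A. Kontorovich, *Exponents for the equidistribution of shears and applications*, arXiv:1802.09452.

[KM] S. Kudla, J. Millson, *Harmonic differentials and closed geodesics on a Riemann surface*, Invent. Math. 54 (1979).

[MW] C. Mœglin, J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge Univ. Press, 1995.

[R] M. S. Risager, *Distribution of modular symbols for compact surfaces*, arXiv:math/0308052.

[S] P. Sarnak, *Fourth moments of Grössencharakteren zeta functions*, Comm. Pure Appl. Math. 38 (1985).

[Se] A. Selberg, *On the estimation of Fourier coefficients of modular forms*, Proc. Sympos. Pure Math. 8 (1965).
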